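\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\z}{\zeta}
\newcommand{\reg}{{\rm Reg}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bw}{{\bf m}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\begin{document}

\title[Laurent type expansion of multiple zeta functions]
{A short proof of the Laurent type expansion of the multiple zeta
functions at integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we give a short proof of Saha's theorem that the generating
series of the multiple Stieltjes constants at any integer point converges to an
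explicit combination of multiple zeta functions. We expand the truncated
multiple zeta series away from the polar hyperplanes, where no logarithms
occur, and take Laurent coefficients on a torus which surrounds the point and
misses these hyperplanes. This gives at once the existence of the constants,
the convergence of their generating series and the value of its sum.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We write $\N=\{0,1,2,\ldots\}$. For a tuple ${\bf x}=(x_1,\ldots,x_r)$ of
complex numbers, we put $|{\bf x}|:=x_1+\cdots+x_r$ and
$\|{\bf x}\|:=|x_1|+\cdots+|x_r|$. Given $r\in\N$ and an integer $N\ge1$,
consider the entire function of $\bs=(s_1,\ldots,s_r)$
$$
\z(\bs)_{<N}:=\sum_{N>n_1>\cdots>n_r>0}n_1^{-s_1}\cdots n_r^{-s_r},
$$
which is $1$ when $r=0$. On the domain $U_r$ where
$\Re(s_1+\cdots+s_i)>i$ for $1\le i\le r$, its limit as $N\to\infty$ is the
multiple zeta function $\z(\bs)$ of depth $r$. By the work of Zhao \cite{JZ}
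and of Akiyama, Egami and Tanigawa \cite{AET}, this function continues
meromorphically to $\C^r$, with at most simple poles along the hyperplanes
\begin{equation}\label{poles}
s_1+\cdots+s_q=n \qquad (1\le q\le r,\ n\in\Z)
\end{equation}
and no other singularities.

Suppose that a sequence $(u_N)_{N\ge1}$ satisfies $u_N=P(\log N,N)+o(1)$ for
some $P\in\C[X,Y]$. Then $P$ is unique, and $P(0,0)$ is called the
{\it regularised value} of the sequence. For $\ba\in\Z^r$ and $\bk\in\N^r$,
Saha \cite{BS} defined the {\it multiple Stieltjes constant}
$\gamma_\bk^{(\ba)}$ as the regularised value of
\begin{equation}\label{log-sum}
\sum_{N>n_1>\cdots>n_r>0}
\frac{\log^{k_1}n_1\cdots\log^{k_r}n_r}{n_1^{a_1}\cdots n_r^{a_r}},
\end{equation}
and formed the power series
\begin{equation}\label{series}
\sum_{\bk\in\N^r}\frac{(-1)^{|\bk|}}{k_1!\cdots k_r!}\,\gamma_\bk^{(\ba)}\,
(s_1-a_1)^{k_1}\cdots(s_r-a_r)^{k_r}.
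\end{equation}
When $r=1$ and $a_1=1$, this is Stieltjes' series for $\z(s)-1/(s-1)$.

The main theorem of Saha's paper \cite[Theorem 8]{BS} states that
\eqref{series} always converges near $\ba$, and expresses its sum through the
functions $\z(s_{i+1},\ldots,s_r)$, $0\le i\le r$. Inverting these relations
gives a Laurent type expansion of $\z(\bs)$ at $\ba$. Our aim is to give a
short proof of this theorem, for all $r$ and all $\ba\in\Z^r$ (see Theorem
\ref{thm-main}). Besides the meromorphic continuation recalled above, we use
only the Euler-Maclaurin formula for the Riemann zeta function and basic
complex analysis. The existence of the constants $\gamma_\bk^{(\ba)}$ is not
assumed.

\begin{rmk}\rm
Expansions of $\z(\bs)$ at integer points were studied earlier by Matsumoto,
Onozuka and Wakabayashi \cite{MOW}. The proof in \cite{BS} writes
$\z(\bs)_{<N}$ in terms of tails of multiple zeta-star functions by a
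combinatorial formula. It then develops asymptotic expansions of sequences of
meromorphic germs, with a division lemma resting on the faithful flatness of
formal power series over convergent ones. The tails are expanded by means of
translation formulas, a double induction and a matrix inversion. The extension
to multiple polylogarithms by Mehta and Saha \cite{MS} also proceeds through
tails, translation formulas and germs. None of these tools is needed here,
because all our estimates are made at a positive distance from the poles.
\end{rmk}

\begin{rmk}\rm
The idea of viewing \eqref{series} as the constant term of an expansion of
$\z(\bs)_{<N}$ is Saha's, and the expansion in Proposition \ref{prop-asymp}
appears, in the sense of germs, in \cite[\S8]{BS}. Iterating the
Euler-Maclaurin formula is standard. It is done in \cite{AET}, and Manchon and
Paycha \cite{MP} apply it to truncated nested sums and recover $\z(\bs)$ as a
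finite part. Integration over a torus whose radii are chosen to avoid given
hyperplanes is familiar from Speer's analytic renormalisation \cite{ES}. Ihara,
Nakamura and Yamamoto \cite[\S3]{INY} use a similar torus to bound the kernel
of an integral which interpolates the truncated sums. What we add is the
observation that on such a torus the regularised value can be taken one Laurent
coefficient at a time, and that the convergence of \eqref{series} is then
forced by the fact that $\z(\bs)_{<N}$ is entire.
\end{rmk}

In Section \ref{sec-asymp} we expand $\z(\bs)_{<N}$ away from the poles. In
Section \ref{sec-main} we state and prove the theorem. Section \ref{sec-inv} is
not needed for that proof. There we deduce the Laurent type expansion of
$\z(\bs)$, and the special forms which it takes at the integral points of
$\overline{U_r}$ \cite[Theorems 2, 3, 5 and 6]{BS}.

\section{Asymptotic expansion of $\z(s_1,\ldots,s_r)_{<N}$}\label{sec-asymp}

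Let $B_n(x)$ be the Bernoulli polynomials and $B_n^\star:=(-1)^nB_n(0)$, so
that $B_0^\star=1$, $B_1^\star=1/2$ and $B_2^\star=1/6$. Put
$(z)_m:=z(z+1)\cdots(z+m-1)$ for $m\ge0$, $(z)_{-1}:=1/(z-1)$, and
$$
b_m(z):=\frac{B_{m+1}^\star}{(m+1)!}\,(z)_m\qquad(m\ge-1).
$$
For integers $N,J\ge1$ and for $z\ne1$ with $\Re(z)>1-J$, the Euler-Maclaurin
formula (see \cite[\S6.4]{HE}) reads
$$
\sum_{0<n<N}n^{-z}=\z(z)-\sum_{-1\le m<J}b_m(z)N^{-z-m}
+\frac{(z)_J}{J!}\int_N^\infty \frac{B_J(x-\lfloor x\rfloor)}{x^{z+J}}\,dx.
$$
Taking $J$ large, we get for every $K\in\N$ that
\begin{equation}\label{EM}
\sum_{0<n<N}n^{-z}=\z(z)-\sum_{-1\le m<K}b_m(z)N^{-z-m}+O(N^{-\Re(z)-K}),
\end{equation}
uniformly for $N\ge1$ and $z$ in a compact subset of $\C\setminus\{1\}$.

The following notation records the result of iterating \eqref{EM}. Let $\cW_r$
be the set of {\it words} $\bw=(m_1,\ldots,m_i)$ of length $0\le i\le r$ whose
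letters are integers $\ge-1$. Only finitely many of them have $|\bw|$ below a
given bound. For such a word and $\bs\in\C^r$, we define
\begin{align*}
e_\bw(\bs)&:=s_1+\cdots+s_i+|\bw|,\\
R_\bw(s_1,\ldots,s_i)&:=(-1)^i\prod_{j=1}^i
b_{m_j}(s_j+\cdots+s_i+m_{j+1}+\cdots+m_i),\\
c_\bw(\bs)&:=R_\bw(s_1,\ldots,s_i)\,\z(s_{i+1},\ldots,s_r).
\end{align*}
For the empty word, $e_\varnothing=0$ and $c_\varnothing(\bs)=\z(\bs)$. For a
non-empty word $\bw=(m_1,\bw')$ and $\bs=(s_1,\bs')$, we have
\begin{equation}\label{recursion}
c_\bw(\bs)=-b_{m_1}(z)\,c_{\bw'}(\bs'),\quad e_\bw(\bs)=z+m_1,
\quad\text{where } z=s_1+e_{\bw'}(\bs').
\end{equation}

For an integer $M>r$, let
$$
\Omega_{r,M}:=\{\bs\in\C^r:\ \|\bs\|<M,\ \ s_p+\cdots+s_q\notin\Z
\ \text{ for } 1\le p\le q\le r\}.
$$
This open set is connected, being the complement of finitely many complex
hyperplanes in a convex open set. By \eqref{poles}, every $c_\bw$ is
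holomorphic on it.

\begin{prop}\label{prop-asymp}
Let $M>r\ge0$ be integers. Uniformly for $N\ge1$ and $\bs$ in a compact subset
of $\Omega_{r,M}$, we have
\begin{equation}\label{asymp}
\z(\bs)_{<N}=\sum_{\bw\in\cW_r,\ |\bw|<M}c_\bw(\bs)\,N^{-e_\bw(\bs)}
+O(N^{\|\bs\|-M}).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$ and
$\bs=(s_1,\bs')\in\Omega_{r,M}$. Then $\bs'\in\Omega_{r-1,M+1}$, and so
$$
\z(\bs')_{<n}=\sum_{\bw'\in\cW_{r-1},\ |\bw'|\le M}
c_{\bw'}(\bs')\,n^{-e_{\bw'}(\bs')}+\rho_n(\bs'),
$$
where $\rho_n$ is holomorphic and $n^{-s_1}\rho_n(\bs')=O(n^{\|\bs\|-M-1})$.
Thus $\sum_{n\ge1}n^{-s_1}\rho_n(\bs')$ converges normally on compact subsets
of $\Omega_{r,M}$ to a holomorphic function $\rho(\bs)$, and its terms with
$n\ge N$ contribute $O(N^{\|\bs\|-M})$. Since
$\z(\bs)_{<N}=\sum_{0<n<N}n^{-s_1}\z(\bs')_{<n}$, we get
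$$
\z(\bs)_{<N}=\rho(\bs)+\sum_{|\bw'|\le M}c_{\bw'}(\bs')
\sum_{0<n<N}n^{-s_1-e_{\bw'}(\bs')}+O(N^{\|\bs\|-M}).
$$

Apply \eqref{EM} to the inner sum, with $z=s_1+e_{\bw'}(\bs')$ and
$K=M-|\bw'|$. If $\bw'$ has length $i-1$, then $z+K=s_1+\cdots+s_i+M$. Hence
$z\notin\Z$, and the error in \eqref{EM} is $O(N^{\|\bs\|-M})$. The pairs
$(m_1,\bw')$ with $|\bw'|\le M$ and $-1\le m_1<M-|\bw'|$ are exactly the
non-empty words $\bw\in\cW_r$ with $|\bw|<M$. So by \eqref{recursion},
$$
\z(\bs)_{<N}=C(\bs)+\sum_{\bw\ne\varnothing,\ |\bw|<M}
c_\bw(\bs)\,N^{-e_\bw(\bs)}+O(N^{\|\bs\|-M}),
$$
where $C(\bs):=\rho(\bs)+\sum_{|\bw'|\le M}c_{\bw'}(\bs')\z(s_1+e_{\bw'}(\bs'))$
is holomorphic on $\Omega_{r,M}$ and independent of $N$.

As $M>r$, the points of $\Omega_{r,M}$ with $\Re(s_j)>1$ for all $j$ form a
non-empty open set. There $\Re(e_\bw(\bs))>0$ for every $\bw\ne\varnothing$,
and letting $N\to\infty$ gives $C(\bs)=\z(\bs)$. By connectedness,
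$C=c_\varnothing$ on all of $\Omega_{r,M}$, which proves \eqref{asymp}.
\end{proof}

\section{Behaviour at an arbitrary integer point}\label{sec-main}

\subsection{Statement of the theorem}

\begin{thm}[{Saha \cite[Theorems 1 and 8]{BS}}]\label{thm-main}
Let $r\in\N$ and $\ba\in\Z^r$.

\noindent{\rm a)} For all $\bk\in\N^r$ and $A\in\N$, the sequence
\eqref{log-sum} differs by $o(N^{-A})$ from a finite linear combination of the
sequences $(\log N)^lN^{n}$, $l\in\N$, $n\in\Z$. In particular,
$\gamma_\bk^{(\ba)}$ exists.

\noindent{\rm b)} The series \eqref{series} converges near $\ba$, and its sum
has a meromorphic continuation $\z_\ba^\reg$ to $\C^r$, given by
\begin{equation}\label{main}
\begin{split}
\z_\ba^\reg(\bs)={}&\sum_{i=0}^r(-1)^i\z(s_{i+1},\ldots,s_r)
\sum_{\substack{m_1,\ldots,m_i\ge-1\\ \sum_{j\le i}(m_j+a_j)=0}}\\
&\quad\prod_{j=1}^i\frac{B^\star_{m_j+1}}{(m_j+1)!}\,
(s_j+\cdots+s_i+m_{j+1}+\cdots+m_i)_{m_j}.
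\end{split}
\end{equation}
\end{thm}

In the notation of Section \ref{sec-asymp}, the right hand side of
\eqref{main} is the finite sum
$$
F:=\sum_{\bw\in\cW_r,\ e_\bw(\ba)=0}c_\bw,
$$
which is a meromorphic function on $\C^r$.

\begin{exm}\label{exm}\rm
For $\ba=(1)$, the words occurring in $F$ are $\varnothing$ and $(-1)$, and
$F(s)=\z(s)-1/(s-1)$. For $\ba=(2,0)$, they are $\varnothing$ and $(-1,-1)$,
and as in \cite[Example 4]{BS} we find
$$
F(s_1,s_2)=\z(s_1,s_2)+\frac1{(s_2-1)(s_1+s_2-2)}.
$$
\end{exm}

\subsection{Proof of Theorem \ref{thm-main}}

We may assume $r\ge1$. Write $\bs=\ba+\bt$,
$\bt^\bk:=t_1^{k_1}\cdots t_r^{k_r}$ and $t_{p,q}:=t_p+\cdots+t_q$, an empty
sum being $0$. Consider the product of annuli
$$
V:=\{\bt\in\C^r:\ 4^{-j}<|t_j|<2\cdot4^{-j}\ \text{ for }1\le j\le r\}.
$$
On $V$ we have
\begin{equation}\label{radii}
\|\bt\|<2/3\quad\text{and}\quad |t_{p+1}|+\cdots+|t_r|<|t_p|\quad(1\le p\le r).
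\end{equation}
Thus $0<|t_{p,q}|<1$ for $p\le q$, and so $\ba+V\subset\Omega_{r,M}$ for every
integer $M>\max(r,\|\ba\|)$.

By Laurent's theorem (see \cite[Chap.~II, \S1]{RR}), a holomorphic function $f$
on $\ba+V$ has a unique expansion $f(\ba+\bt)=\sum_{\bk\in\Z^r}[f]_\bk\,\bt^\bk$
converging normally on compact subsets of $V$. The coefficient $[f]_\bk$ is the
mean value of $f(\ba+\bt)\bt^{-\bk}$ over the torus $T\subset V$ given by
$|t_j|=\frac32\cdot4^{-j}$. We fix $\bk\in\Z^r$, negative coordinates being
allowed, and take this coefficient on both sides of \eqref{asymp}.

\medskip
\noindent{\it The right hand side.}
Let $\bw\in\cW_r$ have length $i$. When $\|\bt\|<1$, the only integer value
which $t_{p,q}$ can take is $0$. So by \eqref{poles} and the definition of
$R_\bw$,
\begin{equation}\label{denominator}
c_\bw(\ba+\bt)=\frac{h_\bw(\bt)}{\prod_{p=1}^i t_{p,i}\,\prod_{q=i+1}^r t_{i+1,q}},
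\end{equation}
where $h_\bw$ is holomorphic for $\|\bt\|<1$. By \eqref{radii}, we have
$1/t_{p,q}=\sum_{n\ge0}(-t_{p+1,q})^n\,t_p^{-n-1}$ on $V$, so every monomial in
the Laurent series of $1/t_{p,q}$ has total degree $-1$. There are $r$ such
factors in \eqref{denominator}. Hence, for $l\in\N$, every monomial in the
Laurent series of $t_{1,i}^l\,c_\bw$ has total degree at least $l-r$, and
$[t_{1,i}^l\,c_\bw]_\bk=0$ for $l>|\bk|+r$. Therefore
$$
P_\bw(X):=\sum_{l\ge0}\frac{(-X)^l}{l!}\,[t_{1,i}^l\,c_\bw]_\bk
$$
is a polynomial, with $P_\bw(0)=[c_\bw]_\bk$. We have
$N^{-e_\bw(\bs)}=N^{-e_\bw(\ba)}\exp(-t_{1,i}\log N)$, and for each $N$ the
exponential series converges uniformly on $T$. It follows that
$[c_\bw N^{-e_\bw}]_\bk=N^{-e_\bw(\ba)}P_\bw(\log N)$.

Given $A\in\N$, choose an integer $M>\max(r,\|\ba\|+A)$. The error in
\eqref{asymp} is then $O(N^{-A-1/3})$ uniformly on the compact set $\ba+T$, and
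we obtain
\begin{equation}\label{coeff}
[\z(\bs)_{<N}]_\bk=\sum_{|\bw|<M}N^{-e_\bw(\ba)}P_\bw(\log N)+o(N^{-A}).
\end{equation}
The exponents $e_\bw(\ba)$ are integers. Every word with $e_\bw(\ba)=0$ occurs
in this sum, since it satisfies $|\bw|\le\|\ba\|$. So the sequence
\eqref{coeff} has a regularised value, namely
$$
\sum_{e_\bw(\ba)=0}P_\bw(0)=[F]_\bk.
$$

\medskip
\noindent{\it The left hand side.}
As $\z(\bs)_{<N}$ is entire, its Laurent series on $\ba+V$ is its Taylor series
at $\ba$. For $\bk\in\N^r$, the left hand side of \eqref{coeff} is thus the sum
\eqref{log-sum} multiplied by $(-1)^{|\bk|}/(k_1!\cdots k_r!)$, which proves
a). For $\bk\notin\N^r$, it is $0$ for all $N$. Comparing regularised values,
we get
$$
[F]_\bk=\begin{cases}
\dfrac{(-1)^{|\bk|}}{k_1!\cdots k_r!}\,\gamma_\bk^{(\ba)}&\text{if }\bk\in\N^r,\\[3mm]
0&\text{if }\bk\in\Z^r\setminus\N^r.
\end{cases}
$$
In other words, the power series \eqref{series} is the Laurent series of $F$ on
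$\ba+V$. It therefore converges absolutely there, and hence on the whole
polydisc $|s_j-a_j|<2\cdot4^{-j}$, $1\le j\le r$. Its sum agrees with the
meromorphic function $F$ on the open subset $\ba+V$ of this polydisc, so it
does on the whole polydisc by the identity theorem. This proves b). \qed

\begin{rmk}\rm
The series \eqref{series} converges in fact on the convex domain $E$ defined by
$\|\bs-\ba\|<1$. Indeed, with $Q:=\prod_{p\le q}t_{p,q}$, the function $QF$ is
holomorphic on $E$ by \eqref{denominator}. Since $F$ is holomorphic at $\ba$,
the restriction of $QF$ to the connected set $E\cap\{t_{p,q}=0\}$ vanishes near
$\ba$, and hence identically. So $(Q/t_{p,q})F$ is holomorphic on $E$. Removing
the factors of $Q$ one at a time in this way, we see that $F$ is holomorphic on
$E$, which is a union of polydiscs centred at $\ba$. The bound $1$ cannot be
raised in general: by Example \ref{exm}, $\z^\reg_{(2,0)}$ has a pole at
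$(2,1)$.
\end{rmk}

\section{Inversion and the Laurent type expansion}\label{sec-inv}

Fix $\ba\in\Z^r$. For $0\le p<q\le r$, consider the rational function
$$
G_{p,q}:=\sum_\bw R_\bw(s_{p+1},\ldots,s_q),
$$
where $\bw$ runs over the words of length $q-p$ with
$|\bw|=-(a_{p+1}+\cdots+a_q)$.

\begin{cor}\label{cor-inv}
As meromorphic functions on $\C^r$,
$$
\z(\bs)=\sum_{i=0}^r f_i(s_1,\ldots,s_i)\,
\z^\reg_{(a_{i+1},\ldots,a_r)}(s_{i+1},\ldots,s_r),
$$
where $f_0=1$ and, for $i\ge1$,
\begin{equation}\label{chains}
f_i=\sum_{n\ge1}(-1)^n\sum_{0=i_0<\cdots<i_n=i}G_{i_0,i_1}\cdots G_{i_{n-1},i_n}
\ \in\Q(s_1,\ldots,s_i).
\end{equation}
\end{cor}

\begin{proof}
For $0\le p\le r$, Theorem \ref{thm-main} at $(a_{p+1},\ldots,a_r)$ says that
$$
\z^\reg_{(a_{p+1},\ldots,a_r)}(s_{p+1},\ldots,s_r)
=\z(s_{p+1},\ldots,s_r)+\sum_{q>p}G_{p,q}\,\z(s_{q+1},\ldots,s_r).
$$
The matrix of this system is $1+{\bf G}$ with ${\bf G}$ strictly upper
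triangular, and the $f_i$ form the first row of its inverse
$\sum_{n\ge0}(-{\bf G})^n$.
\end{proof}

\begin{cor}[{\cite[Theorems 5 and 6]{BS}}]\label{cor-boundary}
Let $\ba\in\Z^r\cap\overline{U_r}$, and let $I$ be the set of
$i\in\{0,\ldots,r\}$ with $a_1+\cdots+a_i=i$. Then
\begin{equation}\label{boundary}
\z_\ba^\reg(\bs)=\sum_{i\in I}
\frac{(-1)^i\,\z(s_{i+1},\ldots,s_r)}{(s_i-1)(s_{i-1}+s_i-2)\cdots(s_1+\cdots+s_i-i)}.
\end{equation}
Moreover $f_i=0$ for $i\notin I$, while for $i\in I$, $i\ge1$, and real
$s_1,\ldots,s_i>1$,
$$
f_i=(-1)^{i-\#(I\cap\{1,\ldots,i\})}
\int_{\Delta_i}y_1^{s_1-2}\cdots y_i^{s_i-2}\,dy_1\cdots dy_i.
$$
Here $\Delta_i$ is the part of $[0,1]^i$ where, for $0<j<i$, we have
$y_j<y_{j+1}$ if $j\in I$ and $y_j>y_{j+1}$ otherwise.
\end{cor}

\begin{exm}\rm
If $\ba=(1,\ldots,1,a_{l+1},\ldots,a_r)$ with $(a_{l+1},\ldots,a_r)\in U_{r-l}$,
then $I=\{0,\ldots,l\}$ and $f_i=1/\bigl((s_1-1)\cdots(s_1+\cdots+s_i-i)\bigr)$
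for $i\le l$. This gives \cite[Theorems 2 and 3]{BS}.
\end{exm}

\begin{proof}[Proof of Corollary \ref{cor-boundary}]
Let $p\in I$ and $q>p$. Then $a_{p+1}+\cdots+a_q\ge q-p$, with equality exactly
when $q\in I$. A word $\bw$ of length $q-p$ has $|\bw|\ge-(q-p)$, with equality
exactly when all its letters are $-1$. So $G_{p,q}=0$ if $q\notin I$. If
$q\in I$ and the $s_j$ are real and $>1$, then
\begin{align*}
G_{p,q}&=\prod_{j=p+1}^q\frac{-1}{(s_j-1)+\cdots+(s_q-1)}\\
&=(-1)^{q-p}\int_{1>y_{p+1}>\cdots>y_q>0}\ \prod_{j=p+1}^q y_j^{s_j-2}\,dy_j.
\end{align*}
The case $p=0$ gives \eqref{boundary}. We also see that only chains contained
in $I$ contribute to \eqref{chains}, so that $f_i=0$ for $i\notin I$.

For $i\in I$, $i\ge1$, these chains correspond to the subsets
$S=\{i_1,\ldots,i_{n-1}\}$ of $I':=I\cap\{1,\ldots,i-1\}$. Let $\chi_j$ be the
indicator function of $y_j>y_{j+1}$. Then $f_i$ is the integral over $[0,1]^i$
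of $(-1)^{i+1}y_1^{s_1-2}\cdots y_i^{s_i-2}$ multiplied by
$$
\sum_{S\subset I'}(-1)^{\#S}\prod_{0<j<i,\ j\notin S}\chi_j
=\prod_{j\in I'}(\chi_j-1)\prod_{0<j<i,\ j\notin I'}\chi_j.
$$
Almost everywhere, this is $(-1)^{\#I'}$ times the indicator function of
$\Delta_i$. Since $\#I'+1=\#(I\cap\{1,\ldots,i\})$, the corollary follows.
\end{proof}

\end{document}
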